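\documentclass[oneside,11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\title{A Uniform Distance Bound for SU(2)-Cyclic Surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lin showed that two $SU(2)$-cyclic surgery coefficients $p_1/q_1$ and $p_2/q_2$ of a nontrivial knot satisfy $|p_1q_2-p_2q_1|\le |p_1|+|p_2|$. We prove that $|p_1q_2-p_2q_1|\le C(q_1+q_2)$, with $C$ independent of the knot, provided that no $p_i$-th root of unity squares to a multiple root of the Alexander polynomial. This is optimal up to the value of $C$, and it gives a universal bound on the number of such integer surgeries. Under hypotheses of the same kind we improve the constant in Lin's inequality by a factor of four, and find the optimal constant in its $SO(3)$ version.
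\end{abstract}

\maketitle

\section{Introduction}

\begin{defi}
Let $K\subset S^3$ be a knot, and write $K(r)$ for its surgery with coefficient $r\in\mathbb Q$. We call $r$ \emph{$SU(2)$-cyclic} if every homomorphism $\pi_1(K(r))\to SU(2)$ has cyclic image. We define \emph{$SO(3)$-cyclic} coefficients in the same way.
\end{defi}

Throughout, $K$ is nontrivial, $g$ is its genus, and $\Delta_K$ is its symmetrized Alexander polynomial, with $\Delta_K(1)=1$. Fractions $r_i=p_i/q_i$ are reduced, with $q_i>0$, and $\triangle(r_1,r_2)=|p_1q_2-p_2q_1|$.

Kronheimer and Mrowka \cite{KM} proved that an $SU(2)$-cyclic coefficient satisfies $|r|>2$. For pairs of coefficients, the model is the cyclic surgery theorem \cite{CGLS}: if $K$ is not a torus knot, two surgeries with cyclic fundamental group have distance at most $1$. Lin found the following counterpart.

\begin{thm}[Lin \cite{Lin}]\label{lin}
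If $r_1,r_2$ are $SU(2)$-cyclic, then $\triangle(r_1,r_2)\le|p_1|+|p_2|$. If they are $SO(3)$-cyclic, then $2\triangle(r_1,r_2)\le|p_1|+|p_2|$.
\end{thm}

The first inequality places no restriction on two integers of the same sign. Sivek and Zentner \cite{SZ} later showed that the $SU(2)$-cyclic coefficients of each knot form a bounded set. Their Proposition 3.1 also bounds $\triangle(r_1,r_2)/(q_1+q_2)$ in terms of the width of an arc of irreducible representations. Both bounds depend on the knot.

Most other progress concerns \emph{nondegenerate} coefficients $p/q$, for which $\Delta_K(\zeta^2)\neq0$ whenever $\zeta^p=1$ (see \cite{BN,BS1}). A nondegenerate $SU(2)$-cyclic coefficient satisfies $|r|\geq2g-1$ by Baldwin and Sivek \cite{BS2}, and $|r|>4\lceil g/2\rceil$ by Ghosh and Miller Eismeier \cite{GME}. These results do not limit how far apart two coefficients can be. We work under a weaker condition than nondegeneracy.

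\begin{defi}
A coefficient $p/q$ is \emph{tame} if there is no $\zeta$ with $\zeta^p=1$ such that $\zeta^2$ is a multiple root of $\Delta_K$.
\end{defi}

If $\Delta_K$ has no repeated cyclotomic factor, then every coefficient is tame. If $|p|$ is a prime power or twice a prime power, then $p/q$ is tame for every knot. Our main theorem replaces the numerators in Lin's inequality by the denominators.

\begin{thm}\label{main}
There is an absolute constant $C$ such that any two tame $SU(2)$-cyclic coefficients $r_1,r_2$ of any nontrivial knot in $S^3$ satisfy
$$\triangle(r_1,r_2)\le C\,(q_1+q_2).$$
\end{thm}

A first step of the proof gives explicit constants in the original inequalities.

\begin{thm}\label{explicit}
Let $r_1,r_2$ be two coefficients for a nontrivial knot $K$.
\begin{itemize}
\item If both are tame and $SU(2)$-cyclic, then $4\triangle(r_1,r_2)\le|p_1|+|p_2|$.
\item If both are $SO(3)$-cyclic, and no $p_1$-th or $p_2$-th root of unity is a multiple root of $\Delta_K$, then $6\triangle(r_1,r_2)\le|p_1|+|p_2|$. Unless $K$ is a trefoil, $6$ can be replaced by $8$.
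\end{itemize}
\end{thm}

Theorem \ref{main} has the following consequences.

\begin{cor}\label{cor1}
The tame $SU(2)$-cyclic coefficients of a nontrivial knot lie in an interval of length $2C$, and at most $2C+1$ of them have any given denominator. In particular, at most $2C+1$ of them are integers.
\end{cor}

\begin{cor}\label{cor2}
Two tame $SU(2)$-cyclic coefficients of a knot of genus $g\ge1$ satisfy $\triangle(r_1,r_2)\le\frac{C}{2g}(|p_1|+|p_2|)$.
\end{cor}

\begin{ex}
The Alexander polynomial of the torus knot $T_{a,b}$ has simple roots, and the coefficients $r_1=ab-1/q_1$ and $r_2=ab+1/q_2$ give lens spaces. Here
$$\triangle(r_1,r_2)=q_1+q_2=\frac{p_1+p_2}{ab}.$$
Taking $T_{2,2g+1}$, we see that Theorem \ref{main} and Corollary \ref{cor2} are optimal up to an absolute factor, for every $g$, $q_1$ and $q_2$. The trefoil shows that the constant $6$ in Theorem \ref{explicit} is optimal.
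\end{ex}

\begin{rmk}
We have not been able to remove the hypothesis on multiple roots, so our theorems do not improve Theorem \ref{lin} when it fails. The constant $C$ comes from a compactness argument, and we do not compute it.
\end{rmk}

As in \cite{Lin}, the two coefficients give a grid in the pillowcase which avoids the irreducible representations, and we realize broken lines in this grid by holonomy perturbations. Lin's broken lines also avoid the reducible representations. Ours cross them many times, and the crossings generate framed instanton homology, as in \cite{BS1}. We compare different broken lines through the Chern--Simons filtration, a tool developed for other purposes in \cite{Daemi,NST}. When $\triangle(r_1,r_2)/(q_1+q_2)$ is large, the comparison forces $\Delta_K$ to be nonnegative at many roots of unity. A theorem of Helson shows that this is incompatible with the form of $\Delta_K$.

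Section 2 collects the gauge theory and proves the comparison inequality. Section 3 contains the proofs of the results above.

\section{Preliminaries}

\subsection{Representations and signatures}

Let $X$ be the exterior of $K$, with meridian $m$ and longitude $l$. A representation $\pi_1(X)\to SU(2)$ \emph{lies over} $(x,y)\in W=[0,1]\times\R$ if, after conjugation,
$$m\mapsto\operatorname{diag}(e^{\pi ix},e^{-\pi ix}),\qquad l\mapsto\operatorname{diag}(e^{\pi iy},e^{-\pi iy}).$$
The reducible representations lie over the lines $y\in2\Z$. We call $x\in(0,1)$ a \emph{root} if $\Delta_K(e^{2\pi ix})=0$, and then call $(x,y)$ a \emph{root point} for each $y\in2\Z$.

Let $Z\subset W$ consist of the root points and of the points over which some irreducible representation lies. This set is closed, is contained in $[\epsilon,1-\epsilon]\times\R$ for some $\epsilon>0$, and is invariant under $(x,y)\mapsto(x,y+2)$ and $\iota(x,y)=(1-x,-y)$; see \cite[Section 2]{SZ}.

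If $x$ is not a root, put $s(x)=-\frac12\sigma_K(e^{2\pi ix})\in\Z$, where $\sigma_K$ is the Tristram--Levine signature. The function $s$ is locally constant, vanishes near $0$ and $1$, and satisfies
\begin{equation}\label{sign}
s(1-x)=s(x),\qquad \operatorname{sign}\Delta_K(e^{2\pi ix})=(-1)^{s(x)}.
\end{equation}
Let $j(x)$ be its jump at a root $x$. Then $|j(x)|$ is at most the multiplicity of the root, so $\sum_x|j(x)|\le2g$.

\begin{thm}[Heusener--Porti--Su\'arez Peir\'o \cite{HPS}]\label{hps}
Near the reducible representation at a simple root, the conjugacy classes of irreducible $SU(2)$ representations form a single open arc with one end at that reducible.
\end{thm}

\begin{thm}[Herald \cite{H1,H2}]\label{herald}
Every neighborhood of the image of $Z$ in $[0,1]\times\R/2\Z$ contains an integral $1$-chain $M$ with $\partial M=\sum_x j(x)[(x,0)]$ whose intersection number with $\{y=1\}$ is $\pm\Delta_K''(1)$.
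\end{thm}

To obtain this form of Herald's results, take the image of the irreducible part of a slightly perturbed flat moduli space of $X$. It is an oriented $1$-manifold whose ends lie near root points, and we join the ends to those points. Its intersection number with a circle $\{x\}\times\R/2\Z$ is $\pm s(x)$, which determines $\partial M$. Its intersection number with the arc $y=-x$ is, up to sign, twice the Casson invariant of $K(1)$, that is, $\Delta_K''(1)$. This arc can be moved to $y=-1$ without meeting $\partial M$.

\subsection{Holonomy perturbations}

We use the framed instanton homology $I^\#(Y)$ with complex coefficients \cite{KM2,Sca}. It is the Floer homology of the Chern--Simons functional $CS$ on $Y\#T^3$, for an admissible bundle which is trivial over $Y$. The gauge group is chosen so that the critical set of $CS$ is one copy of $\operatorname{Hom}(\pi_1(Y),SU(2))$. The group is $\Z/4$-graded. If $b_1(Y)=0$, its Euler characteristic is $|H_1(Y)|$.

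Let $n\in\Z$ and $Y=K(n)=X\cup(D^2\times S^1)$, with the $S^1$ factor parallel to $m$. An \emph{$n$-curve} is a smooth function $\gamma:[0,1]\to\R$, linear near both ends, with $\gamma(0)=0$ and $\gamma(1)=-n$. Set
$$f(x)=\frac14\Big(nx^2+\int_0^x\gamma-\int_x^1\gamma\Big).$$
This extends to a smooth even function of period $2$. It therefore defines a class function $\phi$ on $SU(2)$, with value $f(x)$ at $\operatorname{diag}(e^{\pi ix},e^{-\pi ix})$. Choose a nonnegative $2$-form $\mu$ of integral $1$ supported inside $D^2$, and put
$$\Phi_\gamma(A)=\int_{z\in D^2}\phi\big(\mathrm{Hol}_{\{z\}\times S^1}(A)\big)\,\mu .$$

For $y\in2\Z$, consider the abelian connection on $Y$ which is flat on $X$ with meridional parameter $x$, and has curvature $\pi(nx+y)\operatorname{diag}(i,-i)\mu$ on the solid torus. Normalize $CS$ to have period $1$ on $Y$. Its derivative in $x$ along this family is $\pm(nx+y)/2$, and we choose orientations so that the sign is negative. At $x=0$ the connection is pulled back from $S^2$, so $CS=0$. Thus on this family
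\begin{equation}\label{action}
4(CS+\Phi_\gamma)=-2xy+\int_0^x\gamma-\int_x^1\gamma .
\end{equation}
By \cite[Lemma 4]{BD}, the critical points of $CS+\Phi_\gamma$ on $Y$ correspond to the representations of $\pi_1(X)$ with $nx+y\equiv2f'(x)\pmod 2$. These are the representations lying over the graph of $\gamma$. On $Y\#T^3$ we obtain the same representations, no longer taken up to conjugacy.

\begin{lem}\label{critical}
Let $\gamma$ be an $n$-curve whose graph misses $Z$, with $\gamma'(x)\ne0$ whenever $\gamma(x)\in2\Z$. Then $CS+\Phi_\gamma$ is Morse--Bott on $Y\#T^3$. Its critical set has one $2$-sphere for each $x\in(0,1)$ with $\gamma(x)\in2\Z$, and one point for each $x\in\{0,1\}$ with $\gamma(x)\in2\Z$.
\end{lem}

\begin{proof}
Only reducible representations lie over the graph, which gives the critical set. By Mayer--Vietoris, it suffices to show that on $Y$ every solution $a$ of the linearized equation is an infinitesimal gauge transformation. Such a solution has $d_Aa=0$ on $X$, and $d_Aa$ is a pointwise multiple of $\mu$ on the solid torus. For $0<x<1$ the equation splits into diagonal and off-diagonal parts.

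A diagonal solution has the same period $\pi\dot x$ on all circles $\{z\}\times S^1$, and period zero on $l$. Integrating the equation over $D^2$ gives $n\dot x=2f''(x)\dot x$, that is, $\gamma'(x)\dot x=0$. So $\dot x=0$. Then $a$ is closed and has no periods, and hence is exact.

The off-diagonal part takes values in a line bundle with holonomy $e^{2\pi ix}\ne1$ along $S^1$. Covariant differentiation along $S^1$ is therefore invertible, and a unique infinitesimal gauge transformation on the solid torus removes the $S^1$-component of $a$. The remaining components are then parallel along $S^1$, so they vanish. The solutions modulo gauge are thus $H^1(X,\partial X;\C_{e^{2\pi ix}})$, which is zero because $x$ is not a root.

For $x\in\{0,1\}$ the equation consists of three copies of the diagonal part.
\end{proof}

In this situation, an arbitrarily small further holonomy perturbation gives a Floer complex with one generator for each point and two for each sphere. If the sphere has Morse--Bott index $d$, its generators have degrees $d$ and $d+2$.

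\begin{thm}\label{lspace}
Suppose that $\dim I^\#(K(n))=n$ for some integer $n>0$.
\begin{enumerate}
\item \textup{(Baldwin--Sivek \cite{BS2,BS3})} For every $n\in\Z$,
$$\dim I^\#(K(n))=2g-1+|n-(2g-1)|.$$
\item \textup{(Li--Ye \cite{LY})} There are integers $0<n_1<\dots<n_h=g$ with
$$\Delta_K(t)=(-1)^h+\sum_{i=1}^h(-1)^{h-i}(t^{n_i}+t^{-n_i}).$$
\item \textup{(\cite{BS2,BLSY,FRW})} If $g\le2$, then $K=T_{2,2g+1}$.
\end{enumerate}
\end{thm}

In (2) we have $\Delta_K''(1)=2\sum_i(-1)^{h-i}n_i^2$. Grouping the terms in pairs from the top gives
\begin{equation}\label{second}
\Delta_K''(1)\geq4g-2,\qquad \Delta_K''(1)\geq2\sum_i n_i\geq h^2 .
\end{equation}

\subsection{Comparing two perturbations}

Pass to the infinite cyclic cover of the configuration space on which $CS$ is real-valued. There critical points have integer degrees $d$, given by spectral flow, and a generating deck transformation changes $(d,CS)$ by $(4,\frac12)$. The \emph{level}
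$$4(CS+\Phi_\gamma)-d/2$$
of a generator is therefore independent of its lift. For $n>0$, we normalize by giving $d=0$ and $CS=0$ to a lift of the trivial representation $\theta$, for the unperturbed functional. The point $\theta$ stays nondegenerate for all $n$-curves with $\gamma'<0$. For these curves it has degree $0$ and level $-\int_0^1\gamma$.

\begin{lem}\label{index}
There is an absolute constant $d_0$ with the following property. Let $n\geq5$ be prime, and let $\gamma$ be an $n$-curve with $\gamma'<0$ whose graph misses $Z$. Then the critical sphere over $(x,y)$, lifted so that \eqref{action} holds, has index $d_0-2s(x)-2y$.
\end{lem}

\begin{proof}
First consider the flat abelian connections, which lie over the points $(x,y)=(2k/n,-2k)$ with $0<k<n/2$. They are nondegenerate because $n$ is prime, and they have $CS=k^2/n$. Let $\rho$ be the rho invariant of the $U(1)$ representation $m\mapsto e^{2\pi ix}$. The index theorem \cite{APS} gives
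\begin{equation}\label{aps}
d=8\,CS+\varepsilon\rho+c,
\end{equation}
where $\varepsilon=\pm1$ depends on conventions and $c$ depends only on the dimensions of the kernels involved. By the Casson--Gordon surgery formula \cite[Lemma 3.1]{CG},
$$\rho=\sigma_K(e^{2\pi ix})-1+2nx(1-x)=-2s(x)-1+4k-8k^2/n .$$
Since $d$ is an integer for both $k=1$ and $k=2$, we must have $\varepsilon=1$. This proves the formula for the flat connections.

Now join $-nx$ to $\gamma$ by a linear path of $n$-curves, whose graphs may meet $Z$. The abelian critical point at height $y$ moves continuously, and \eqref{action} continues to hold for its lift. By the proof of Lemma \ref{critical}, the diagonal part of the Hessian contributes no spectral flow. The off-diagonal part has invertible tangential operator on $\partial X$. After stretching a collar of $\partial X$, its spectral flow is the sum of contributions from $X$ and from the solid torus \cite{CLM}.

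The solid torus contributes zero, since we saw that it never carries an off-diagonal kernel. The contribution of $X$ depends only on the path of values of $x$, so we may compute it with flat abelian connections on $K(0)$. There $CS$ is constant and $\rho=\sigma_K(e^{2\pi ix})$. By \eqref{aps}, the index changes by the change in $-2s(x)$, as required (compare \cite{H2}).
\end{proof}

\begin{defi}
A \emph{test curve} is a continuous, strictly decreasing function $\gamma:[0,1]\to\R$ whose graph misses $Z$. Extend the graph by the rays $\{0\}\times[\gamma(0),\infty)$ and $\{1\}\times(-\infty,\gamma(1)]$. For each $y\in2\Z$ the extended graph contains exactly one point $z=(x,y)$, which we call a \emph{crossing}. The crossing is \emph{even} or \emph{odd} according to the parity of $s(x)$. Put
$$L_\gamma(z)=s(x)+(1-2x)y+\int_0^x\gamma-\int_x^1\gamma .$$
Let $L^\pm_\gamma(z)=L_\gamma(z)$ if $z$ is even, and $L_\gamma^\pm(z)=L_\gamma(z)\pm1$ if $z$ is odd. Finally, let $N^\pm_\gamma(t)$ be the number of crossings with $L^\pm_\gamma(z)\le t$.
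\end{defi}

These numbers are finite, since $L_\gamma\to+\infty$ along both rays. The values $L_\gamma^\pm(z)$ are unchanged if we translate $\gamma$ and $z$ by $(0,2)$, or apply $\iota$ to both.

\begin{pro}\label{compare}
Let $\beta,\gamma$ be test curves and $A=\int_0^1|\beta-\gamma|$. For each sign and all $t\in\R$,
$$N^\pm_\beta(t)\le N^\pm_\gamma(t+A).$$
\end{pro}

\begin{proof}
Suppose first that $\beta$ and $\gamma$ are $n$-curves as in Lemma \ref{index}. Each Floer complex has $n$ generators and Euler characteristic $n$, so its differential vanishes. By \eqref{action} and Lemma \ref{index}, the sphere over a crossing $z$ of $\gamma$ gives generators of levels $L_\gamma(z)-d_0/2$ and $L_\gamma(z)-1-d_0/2$. Their degrees modulo $4$ are $d_0-2s(x)$ and $d_0-2s(x)+2$. The levels coming from the spheres are therefore
$$L_\gamma^-(z)-d_0/2\ \text{ in degree } d_0,\qquad L_\gamma^+(z)-1-d_0/2\ \text{ in degree } d_0+2,$$
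and likewise for $\beta$. Here and below, the auxiliary perturbations cause errors which can be made arbitrarily small.

Consider the continuation map for a monotone linear interpolation from $\Phi_\beta$ to $\Phi_\gamma$. These perturbations are supported away from $T^3$, so no reducible critical points occur on $Y\#T^3$, and the map is an isomorphism in each degree. Along a continuation trajectory the functional can increase only through its dependence on time, and hence by at most $\sup|\Phi_\gamma-\Phi_\beta|\le A/4$. So the span of the generators of level at most $\lambda$ injects into the span of those of level at most $\lambda+A$.

Now let $\beta,\gamma$ be arbitrary test curves, and fix $t$. Translate both down by a large even integer $R$, and choose a prime $n>2R$. Approximate the parts of the extended graphs between $(0,0)$ and $(1,-n)$ by $n$-curves with negative derivative. Since $Z$ is closed, good approximations miss $Z$, and their crossings have the same values of $s$ and nearly the same values of $L$. The level of $\theta$, and the values of $L$ at the omitted crossings, tend to $+\infty$ with $R$. For large $R$ they do not affect the count. We obtain $N^\pm_\beta(t)\le N^\pm_\gamma(t+A+\epsilon)$ for every $\epsilon>0$, which suffices because $N_\gamma^\pm$ is right-continuous.
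\end{proof}

\section{Proofs of the Theorems and Corollaries}

\subsection{The grid and the explicit bounds}

Let $r_1\ne r_2$ be tame and $SU(2)$-cyclic, and write $\triangle=\triangle(r_1,r_2)$. Put $V_i=(p_ix+q_iy)/2$ and
$$G=\{V_1\in\Z\}\cup\{V_2\in\Z\}\subset\R^2 .$$
The components of $\R^2\setminus G$ are parallelograms, which we call \emph{cells}. Their projections to the $x$-axis and the $y$-axis have lengths
$$w=\frac{2(q_1+q_2)}{\triangle},\qquad H=\frac{2(|p_1|+|p_2|)}{\triangle}.$$

\begin{lem}\label{grid}
There is a diffeomorphism $\psi$ of $\R^2$, commuting with translation by $(0,2)$, such that $\psi(G)\cap Z=\emptyset$. It can be taken arbitrarily $C^1$-close to the identity and supported arbitrarily near the root points.
\end{lem}

\begin{proof}
A representation lying over $G$ factors through $\pi_1(K(r_1))$ or $\pi_1(K(r_2))$, so it is reducible. Thus every $z=(x,y)\in G\cap Z$ is a root point with $p_ix\in2\Z$ for some $i$. By tameness the root is simple.

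By compactness, the irreducible representations lying over points near $z$ are close to the reducible one over $z$. They therefore belong to the arc of Theorem \ref{hps}. The image of this arc is connected and misses $G$. So near $z$ we have $Z\subset P\cup\{z\}$ for a single cell $P$.

Choose a constant vector field pointing from $z$ into $P$, and cut it off near $z$. Do this periodically for all such $z$. The flow moves $Z$ off $G$ for all small positive times, and we take $\psi$ to be its inverse.
\end{proof}

We take $\psi$ so close to the identity that the root points in $\psi(P)$ lie in $\overline P$, for every cell $P$.

\begin{lem}\label{cells}
We have $|\Delta_K''(1)|\le g\lfloor H/2\rfloor$. If $x$ is not a root, then $|s(x)|$ is at most the number of roots in $[x-w,x]$, counted with multiplicity.
\end{lem}

\begin{proof}
Choose the chain $M$ of Theorem \ref{herald} in the complement of $\psi(G)$. Each cell embeds in the cylinder $\R\times\R/2\Z$. Hence $M$ lifts to a sum of chains $M_P\subset\psi(P)$, with one cell $P$ from each translation class.

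The coefficients of $\partial M_P$ add up to zero, so $\sum j(x)=0$, where the sum is over the root points $(x,y)\in\psi(P)$. The roots are thus partitioned into sets of diameter at most $w$, each with total jump zero. Since $s(x)$ is the sum of the jumps to the left of $x$, the second claim follows.

The intersection number of $M_P$ with the lines $y\in1+2\Z$ is $\pm\sum j(x)y/2$. The integers $y/2$ in this sum differ by at most $\lfloor H/2\rfloor$, and $\sum j(x)=0$. So its absolute value is at most $\frac12\lfloor H/2\rfloor\sum|j(x)|$. Summing over $P$ proves the first claim.
\end{proof}

For nondegenerate coefficients the next lemma is known \cite{BS2,GME}.

\begin{lem}\label{large}
After replacing $K$ by its mirror if necessary, the conclusions of Theorem \ref{lspace} hold, and $r_1,r_2>2g$.
\end{lem}

\begin{proof}
By \cite{KM} we have $|r_i|>2$. Suppose $r_i>2$, and let $E$ be the least even integer with $E\geq r_i$. We build two curves from lines of $\psi(G)$, changing them only near $x=0$ and $x=1$, where $Z$ is empty.

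The first follows the image of $y=-r_ix$ and then descends to $(1,-E)$. By Lemma \ref{critical} it gives two points and $E/2-1$ spheres. So $\dim I^\#(K(E))=E$, and Theorem \ref{lspace} applies.

The second rises from $(0,0)$ to a height just below $2$ and follows the image of $y=2-r_ix$. Near $x=1$ its height lies in $(2-E,4-E)$, and from there it rises to $(1,4-E)$. It also gives two points and $E/2-1$ spheres. Hence
$$E\geq\dim I^\#(K(E-4))\geq4g+2-E .$$
As $E$ is even, we get $E\geq2g+2$, and so $r_i>E-2\geq2g$.

If the other coefficient were negative, the same argument for the mirror would give $\dim I^\#(K(n))=|n|$ for some $n<0$. This contradicts Theorem \ref{lspace}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
We may assume $r_1\ne r_2$. In both cases the coefficients are tame and $SU(2)$-cyclic, so Lemma \ref{large} applies.

Suppose $g\geq3$. By \eqref{second} and Lemma \ref{cells}, $\lfloor H/2\rfloor\geq4-2/g>3$. So $H\geq8$, which is the first inequality. In the $SO(3)$ case no irreducible representation lies over the finer grid $\{2V_1\in\Z\}\cup\{2V_2\in\Z\}$, and the roots on this grid are simple by hypothesis. Lemmas \ref{grid} and \ref{cells} apply to it, with cells of height $H/2$. This gives $8\triangle\le|p_1|+|p_2|$.

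If $g\le2$, then $K=T_{2,2g+1}$. Put $N=4g+2$ and $e_i=p_i-Nq_i$. Irreducible representations lie over the whole segment $Nx+y=1$, $1/N<x<1-1/N$ \cite{Kla}. On this segment $2V_i=e_ix+q_i$, which must never be an even integer. If $|e_i|\ge4$, its range has length more than $2$. If $|e_i|=3$, it is even at $x=1/3$ or $x=2/3$. If $|e_i|=2$, then $q_i$ is odd and it is even at $x=1/2$. So $|e_i|\le1$, and
$$N\triangle=|p_2e_1-p_1e_2|\le p_1+p_2 .$$
Here $N=6$ for the trefoil and $N=10$ for $T_{2,5}$.
\end{proof}

\subsection{A lemma on Fourier coefficients}

We will apply the next lemma to the reduction of $\Delta_K$ modulo $t^N-1$. It rests on Helson's theorem \cite{Hel}: if the Fourier coefficients of a complex measure on the circle take finitely many values, then they agree with a periodic sequence outside a finite set.

\begin{lem}\label{fourier}
There is $\kappa_0\in(0,\frac12)$ with the following property. Let $b:\Z/N\to\{0,\pm1,\pm2\}$ be an even function with $|b_0|=1$ and $\sum_k b_k=1$, which is nonzero at no more than $\kappa_0N$ points. Suppose that
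$$\widehat b(x)=\sum_kb_ke^{2\pi ikx}\geq0$$
for all $x\in\frac1N\Z\cap[0,1)$ with $|1-2x|\geq\kappa_0$. Then $b_k=0$ for all $k\ne0$.
\end{lem}

\begin{proof}
Suppose there is a sequence of counterexamples, with parameters $\kappa\to0$ in place of $\kappa_0$. We suppress the index of the sequence and pass to subsequences freely.

Regard $b$ as a periodic function on $\Z$. It is the sequence of Fourier coefficients of the measure $\tau=\frac1N\sum_x\widehat b(x)\delta_x$ on $\R/\Z$. Fix a smooth even function $\chi:\R\to[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For $x\in[0,1]$ put $\chi_\kappa(x)=\chi((1-2x)/\kappa)$. The measure $\tau'=(1-\chi_\kappa)\tau$ is positive. Let $b'$ be its sequence of Fourier coefficients, and write
$$b_k=b'_k+(-1)^kv_k .$$
The Fourier coefficients of $\chi_\kappa$ are $(-1)^k\kappa\varphi(\kappa k)$ for a fixed real Schwartz function $\varphi$. So $v$ is the convolution of $(-1)^kb_k$ with $\kappa\varphi(\kappa k)$. Since $b$ is bounded and its support has density at most $\kappa$,
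\begin{equation}\label{slow}
\max_k|v_k|=O(1),\qquad\max_k|v_{k+1}-v_k|=O(\kappa),\qquad\frac1N\sum_{k=1}^N|v_k|=O(\kappa).
\end{equation}

In particular the mass $b'_0$ of $\tau'$ is bounded, so we may assume that $\tau'$ converges weakly to a measure $\tau_\infty$. We may also assume that $\tau_\infty$ has no atom at $\frac12$. Indeed, replace $\kappa$ by a sequence which is at least twice as large and tends to zero sufficiently slowly. This preserves the hypotheses and multiplies $\tau'$ by the new $1-\chi_\kappa$, which removes the atom from the limit.

We claim that $\max_k|v_k|\to0$. If not, then by \eqref{slow} there are an irrational number $\alpha$ and indices $k_*$ with $v_{k_*}\to\alpha$. We may assume that $(-1)^{k_*+k}b_{k_*+k}$ converges to an integer $c_k$ for each $k$, and that $(-1)^{k_*}e^{-2\pi ik_*x}\tau'$ converges weakly to a measure $\nu$. Then $|\nu|\le\tau_\infty$ and
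$$c_k=\alpha+\int e^{-2\pi ik(x-1/2)}\,d\nu(x).$$
So $c$ is the sequence of Fourier coefficients of a measure, and its mean value is $\alpha+\nu(\{\frac12\})=\alpha$. By Helson's theorem this mean value is rational. This contradiction proves the claim.

The sequence $b'$ is positive definite, and $b-b'\to0$ uniformly. There are only finitely many $3\times3$ matrices with entries in $\{0,\pm1,\pm2\}$. So far enough along the sequence, every matrix $(b_{k_i-k_j})_{1\le i,j\le3}$ is positive semidefinite. It follows that $b_0=1$, that $|b_k|\le1$, and that $b_{k+k'}=b_kb_{k'}$ whenever $b_k\ne0$. Thus $b$ is supported on a subgroup of $\Z/N$ and is a character of that subgroup. Since $\sum b_k=1$, the subgroup is trivial, so $b$ is not a counterexample.
\end{proof}

\subsection{Proof of the main theorem}

Fix $\kappa=\kappa_0/3$. We suppose that $\triangle>C(q_1+q_2)$ and derive a contradiction when $C$ is large enough in terms of $\kappa$. By Lemma \ref{large} we may assume $2g<r_1<r_2$. Put
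$$q=q_1+q_2,\qquad r=\frac{p_1+p_2}{q}\in(r_1,r_2),\qquad\eta=\frac wq .$$
Then $w<2/C$ and $H=rw$, and Theorem \ref{explicit} gives $r>4C$.

The Erd\H os--Tur\'an theorem \cite{ET} says that a polynomial $\sum_{i=0}^dc_it^i$ with $|c_0|=|c_d|=1$ has at most $dw+16\sqrt{d\log\sum|c_i|}$ zeros with argument in an interval of length $2\pi w$. Together with Lemma \ref{cells}, Theorem \ref{lspace}(2) and $2g<r$, it gives
$$\max|s|\le rw+16\sqrt{r\log(r+1)} .$$
Lemma \ref{cells} and \eqref{second} also give $h^2\le grw/2\le r^2w/4$. So we can choose $C$, depending only on $\kappa$, such that
\begin{equation}\label{small}
w\le\frac{\kappa}{70},\qquad\max|s|+3\le\frac{\kappa^2r}4,\qquad2h+1\le\frac{\kappa_0r}{4}.
\end{equation}

For $k\in\Z$, the edges of $G$ in the strip $k\le V_1+V_2\le k+1$ form a broken line. Its edges have slopes $-r_1$ and $-r_2$ alternately, and widths $2q_1/\triangle$ and $2q_2/\triangle$. Apply $\psi$ and restrict to $0\le x\le1$ to get a test curve $\gamma_k$. Write
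$$\gamma_k(x)=-rx+\frac{2k+1}q+u_k(x).$$
Call $x$ a \emph{$k$-contact} if $\gamma_{k-1}(x)=\gamma_k(x)$. Before $\psi$ is applied, $u_k$ runs linearly between $-1/q$ and $1/q$ on each edge, and the $k$-contacts are spaced $w$ apart. So for $\psi$ close enough to the identity we have:
\begin{itemize}
\item[(a)] $\gamma_{k-1}\le\gamma_k$ and $\gamma_{k+q}=\gamma_k+2$.
\item[(b)] $|u_k|\le1$, and $|\int_Iu_k|\le\eta$ for each interval $I\subset[0,1]$. Hence $\int_I(\gamma_k-\gamma_{k-1})$ differs from $2|I|/q$ by at most $2\eta$.
\item[(c)] Each interval of length $2w$ in $[0,1]$ contains a $k$-contact.
\end{itemize}
Applying $\iota$ and reversing the index $k$ gives a family with the same properties, apart from a common additive constant in the formula for $\gamma_k$. That constant plays no role below, so arguments for $x\le\frac12$ also apply to $x\ge\frac12$.

At a crossing $z=(x,y)$ of $\gamma_k$ with $0<x<1$, substitution gives
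$$L_{\gamma_k}(z)=\frac r4\big(1+(1-2x)^2\big)+s(x)+(1-2x)u_k(x)+\int_0^xu_k-\int_x^1u_k .$$
By (b) and \eqref{small}, $L^\pm_{\gamma_k}(z)$ differs from the first term by at most $\kappa^2r/4$. Put $t_0=\frac r4(1+4\kappa^2)$. For these crossings we conclude that
\begin{equation}\label{zones}
\begin{aligned}
L^\pm_{\gamma_k}(z)&<t_0&&\text{if }|1-2x|\le3\kappa/2,\\
L^\pm_{\gamma_k}(z)&>t_0+1&&\text{if }|1-2x|\geq3\kappa .
\end{aligned}
\end{equation}

We first show that the values above $t_0$ are well separated.

\begin{lem}\label{sparse}
Fix a sign and $t\geq t_0$. At most two crossings of $\gamma_k$ satisfy $t<L^\pm_{\gamma_k}(z)\le t+\kappa$.
\end{lem}

\begin{proof}
By symmetry it suffices to show that at most one of them has $x\le\frac12$. For $a$ with $0\le1-2a\le3\kappa/2$, put
$$F_k(t)=\#\{\text{crossings of }\gamma_k\text{ with }x\le a\text{ and }L^\pm_{\gamma_k}\le t\}+\lceil\gamma_k(a)/2\rceil .$$
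This does not depend on $a$. Indeed, when $a$ increases through a crossing, the first term increases by one, by \eqref{zones}, and the second decreases by one. By (a) we have $F_{k+q}(t)=F_k(t)+1$.

By (c), we can take $a$ to be a $k$-contact with $\kappa\le1-2a\le3\kappa/2$. Let $A$ and $B$ be the integrals of $\gamma_k-\gamma_{k-1}$ over $[0,a]$ and $[a,1]$. By (b),
$$B-A\geq\frac{2(1-2a)}q-4\eta\geq\frac\kappa q .$$
Let $\beta$ be the test curve equal to $\gamma_k$ on $[0,a]$ and to $\gamma_{k-1}$ on $[a,1]$. Then $L_\beta=L_{\gamma_k}+B$ at its crossings with $x\le a$, and $L_\beta=L_{\gamma_{k-1}}+A$ at those with $x>a$. Proposition \ref{compare} gives
$$N^\pm_{\gamma_{k-1}}(t+B-A)\le N^\pm_\beta(t+B).$$
The crossings with $x>a$ contribute equally to the two sides. Removing them and adding $\lceil\gamma_k(a)/2\rceil$, we get $F_{k-1}(t+B-A)\le F_k(t)$. Hence $F_{k-1}(t+\kappa/q)\le F_k(t)$ for all $k$ and all $t\geq t_0$. Applying this $q$ times gives
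$$F_k(t+\kappa)\le F_{k+q}(t)=F_k(t)+1,$$
which is the claim.
\end{proof}

\begin{lem}\label{parity}
No $\gamma_k$ has an odd crossing with $|1-2x|\geq3\kappa$.
\end{lem}

\begin{proof}
Suppose there is one. Odd crossings have $0<x<1$. So up to the periodicity (a), there are only finitely many pairs $(k,z)$ with $z$ an odd crossing of $\gamma_k$. Choose a pair for which $\lambda=L^+_{\gamma_k}(z)$ is largest, and write $z=(x,y)$. By \eqref{zones}, $\lambda>t_0+1$ and $|1-2x|>3\kappa/2$. By symmetry we may assume $1-2x>3\kappa/2$. We will find an odd crossing of $\gamma_{k-1}$ with a larger value.

Let $b$ be the first $k$-contact with $b\geq x$. Let $a$ be the last one with $a\le x$, or $a=0$ if there is none. Then $b-a\le2w$. Let $\beta$ be the test curve equal to $\gamma_{k-1}$ on $[a,b]$ and to $\gamma_k$ elsewhere. By (b), $\int_0^1|\gamma_k-\beta|\le6\eta$. Let $A$ and $B$ be the integrals of $\gamma_k-\gamma_{k-1}$ over $[0,a]$ and $[b,1]$. Then
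\begin{equation}\label{gain}
B-A\geq\frac{2(1-a-b)}q-4\eta\geq\frac{3\kappa-8w}q\geq70\eta .
\end{equation}

Since $70\eta\le\kappa$, Lemma \ref{sparse} shows that $(\lambda-70\eta,\lambda)$ contains at most four values of $L^+_{\gamma_k}$ and $L^-_{\gamma_k}$ altogether. It therefore contains an interval $[t-6\eta,t+6\eta]$ with no such value. By Proposition \ref{compare},
$$N^\pm_{\gamma_k}(t-6\eta)\le N^\pm_\beta(t)\le N^\pm_{\gamma_k}(t+6\eta),$$
so $N^\pm_\beta(t)=N^\pm_{\gamma_k}(t)$ for both signs.

The crossings not lying over $[a,b]$ are common to $\beta$ and $\gamma_k$, and their values for the two curves differ by at most $6\eta$. By the choice of $t$, they contribute equally to these counts. Remove them, and subtract the equality for $+$ from the equality for $-$. We find that $\beta$ and $\gamma_k$ have the same number of crossings over $[a,b]$ with $L^-\le t<L^+$.

For $\gamma_k$, the crossing $z$ is one of these, because $\lambda-2\le t<\lambda$. So $\beta$ has such a crossing $z'$, which is necessarily odd. It is also a crossing of $\gamma_{k-1}$, and by \eqref{gain}
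$$L^+_{\gamma_{k-1}}(z')=L^+_\beta(z')+B-A>t+70\eta>\lambda .$$
This contradicts the choice of $(k,z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $N_i=p_i/\gcd(2,p_i)$, so that $N_i\geq r_i/2>g$. Suppose that $x\in\frac2{p_i}\Z\cap(0,1)$ is not a root. Then $(x,0)$ lies on $G$, and we may assume that it is outside the support of $\psi$. It is therefore a crossing of some $\gamma_k$. For each $x\in\frac1{N_i}\Z$, one of $x$ and $1-x$ belongs to $\frac2{p_i}\Z$. Lemma \ref{parity} and \eqref{sign} now give
$$\Delta_K(e^{2\pi ix})\geq0\quad\text{for all }x\in\tfrac1{N_i}\Z\cap[0,1)\text{ with }|1-2x|\geq\kappa_0 .$$

Write $\Delta_K=\sum a_kt^k$, and let $b^{(i)}:\Z/N_i\to\Z$ be the coefficients of its reduction modulo $t^{N_i}-1$. Since $N_i>g$,
$$b^{(i)}_0=a_0=\pm1,\qquad b^{(i)}_k=a_k+a_{N_i-k}\quad(0<k<N_i).$$
These coefficients add up to $1$, and at most $2h+1$ of them are nonzero. By \eqref{small}, Lemma \ref{fourier} applies to $b^{(i)}$ as soon as $N_i\geq r/4$. It then shows that $\{n_1,\dots,n_h\}$ is invariant under $k\mapsto N_i-k$, so that $N_i=n_1+g\le2g$.

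We have $N_2\geq r_2/2>r/2$, so $N_2=n_1+g$. Consequently $r<2N_2\le4g<4N_1$, and so $N_1=n_1+g$ as well. Since $p_i\geq r_i>2g\geq N_i$, it follows that $p_1=p_2=2(n_1+g)\le4g$. Then $q_i=p_i/r_i<2$ for both $i$. Hence $r_1=r_2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor1} and \ref{cor2}]
Dividing the inequality of Theorem \ref{main} by $q_1q_2$ gives $|r_1-r_2|\le C(1/q_1+1/q_2)\le2C$. If $q_1=q_2$, the same inequality gives $|p_1-p_2|\le2C$. This proves Corollary \ref{cor1}. For $r_1\neq r_2$, Lemma \ref{large} gives $q_i<|p_i|/(2g)$, and Corollary \ref{cor2} follows.
\end{proof}

\end{document}
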